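\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large\bf Maximal and minimal solutions of Aronsson equations for $H(p,z)$: a sharp criterion for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H(p,z)$ be smooth, with $H_{pp}>0$, $H_p(0,z)=0$ and $H_z<0$. We prove that if the one-dimensional solutions issuing from rest do not cross, then the absolute minimizer for $H$ is unique and is the maximal solution of the Aronsson equation, while a solution of the normalized equation is the minimal one. If $H$ is even in $p$ and $n\ge3$, this condition is also necessary for uniqueness. The case $H=\frac12|p|^2-z$, due to Yu, is a borderline: for $\frac12|p|^2-F(z)$, uniqueness holds for every convex $F$ and fails for every concave $F$ that is not affine. We also answer Yu's question on the number of intermediate solutions.
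\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^n$ is open and bounded, and $g\in W^{1,\infty}(\Omega)\cap C(\bar\Omega)$. Following Aronsson \cite{A}, a locally Lipschitz function $u$ is an \emph{absolute minimizer} for $H=H(p,z)$ if
$$\esssup_V H(Du,u)\le\esssup_V H(D\chi,\chi)$$
whenever $V\Subset\Omega$ is open, $\chi\in W^{1,\infty}(V)\cap C(\bar V)$ and $\chi=u$ on $\partial V$. If $H$ is $C^2$ and quasiconvex in $p$, every absolute minimizer is a viscosity solution of the Aronsson equation
\begin{equation}\label{A}
A[u]:=H_p\cdot D^2u\,H_p+H_z\,Du\cdot H_p=0
\end{equation}
(Crandall \cite{C}; see also \cite{BJW}). Here $H_p$ and $H_z$ are evaluated at $(Du,u)$. We also consider the normalized equation
\begin{equation}\label{G}
\frac{A[u]}{Du\cdot H_p}=0.
\end{equation}
Where the gradient vanishes, its left side is replaced by the upper semicontinuous envelope for subsolutions and by the lower one for supersolutions. For $H=\frac12|p|^2-z$, (\ref{G}) is solved by the continuum value of a tug-of-war game \cite{PSSW}.

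Without $z$-dependence, uniqueness of absolute minimizers is well understood. It is due to Jensen \cite{J} for $|p|^2$, to \cite{JWY,ACJS} for convex $H(p)$, and to Miao, Wang and Zhou \cite{MWZ} for a large class of convex $H(x,p)$. With $z$-dependence we know of two results. Yu \cite{Y} treated $H=\frac12|p|^2-z$, for which (\ref{A}) can have many solutions with the same boundary value. He proved that the largest is the only absolute minimizer and that the smallest is the value of the game. Chu \cite{Ch}, building on \cite{PPS}, proved uniqueness for $|p|+\beta z$. In both cases one may add a constant to an absolute minimizer.

We drop this symmetry and assume only that
\begin{equation}\tag{H}
H\in C^\infty(\R^n\times\R),\qquad H_{pp}>0,\qquad H_p(0,z)=0,\qquad H_z<0.
\end{equation}
Is the absolute minimizer unique for every such $H$? If not, for which $H$ is it unique?

The answer is given by the classical time map. For a unit vector $\nu$ and $a<b$, put
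$$T_\nu(a,b)=\int_a^b\frac{dz}{\rho},\qquad\text{where $\rho>0$ solves }H(\rho\nu,z)=H(0,a).$$
This is the time taken to reach height $b$ by the strictly increasing solution $U$ of $H(U'\nu,U)=H(0,a)$ with $U(0)=a$. Our condition says that these profiles do not cross:
\begin{equation}\tag{N}
a\mapsto T_\nu(a,b)\ \text{ is nonincreasing on $(-\infty,b)$, for all $\nu$ and $b$.}
\end{equation}

{\bf Example I.} {\it For $H=\frac12|p|^2-z$ the profiles are $a+t^2/2$, and (N) holds. For $H=\frac12|p|^2+e^{-z}$ they are $a+2\log\cosh(te^{-a/2}/\sqrt2)$, and they cross.}

\begin{theorem}\label{t1}
Assume (H) and (N). Then the following hold for all $\Omega$ and $g$.

(i) There is exactly one absolute minimizer with boundary value $g$. It is the maximal solution of (\ref{A}) with that boundary value.

(ii) Equation (\ref{G}) has at most one solution with boundary value $g$, and such a solution is the minimal solution of (\ref{A}). It exists if, for some $\nu$ and all $b$, $T_\nu(a,b)\to\infty$ as $a\to-\infty$.
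\end{theorem}

\begin{theorem}\label{t2}
Assume (H), $H(-p,z)=H(p,z)$ and $n\ge3$. If (N) fails, there are a bounded open set $\Omega$ and a Lipschitz function $g$ for which two different absolute minimizers have boundary value $g$.
\end{theorem}

For even $H$ and $n\ge3$, uniqueness is therefore equivalent to (N).

\begin{corollary}\label{cor}
Let $H=H_0(p)-F(z)$ satisfy (H). If $F$ is convex, all conclusions of Theorem \ref{t1} hold, including existence in (ii). If $F$ is concave and not affine, $H_0$ is even and $n\ge3$, then uniqueness of absolute minimizers fails.
\end{corollary}

\begin{remark}
The main theorem of \cite{Y} is the case $H_0=\frac12|p|^2$, $F(z)=z$. By the corollary, when $n\ge3$ it fails for $\frac12|p|^2-z+\ep e^{-z}$ with any $\ep>0$, although this Hamiltonian is jointly convex.
\end{remark}

Several of our tools are adapted from earlier work. Cones and increasing slopes come from \cite{CEG,GWY}, patching from \cite{CGW,JWY,ACJS}, and the use of Hamilton--Jacobi flows from \cite{BEJ,ACJS}. The translation argument is that of Barles and Busca \cite{BB}, as used in \cite{Y}, where wells and flat pieces are also introduced. The new point is a substitute for adding constants. Condition (N) gives a positive solution $\psi(p,z)$ of the linearized equation along characteristics, and we use $\psi$ to build a penalization for doubling the variables. This works only in a narrow range of values of $H$, so we argue by continuity in the value of $H$. For Theorem \ref{t2} we wind an unstable valley along a spiral of infinite length.

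\medskip
{\bf Outline of the paper.} Section 2 contains the proofs of the results above. In Section 3 we describe the other solutions of (\ref{A}) and answer Question Q1 of \cite{Y}.

\medskip
{\bf Notations.} Sub- and supersolutions are continuous, are meant in the viscosity sense \cite{CIL}, and refer to (\ref{A}) unless stated otherwise. A subsolution satisfies $A[\phi]\ge0$ wherever $\phi\in C^2$ touches it from above. Put $h(z)=H(0,z)$ and $m(p,z)=p\cdot H_p$. On compact sets, $c|p|^2\le m\le C|p|^2$ and $|H_p|+|H_{pz}|\le C|p|$. For locally Lipschitz $u$ let
$$Su(x)=\lim_{r\to0}\esssup_{B_r(x)}H(Du,u).$$
Then $Su$ is upper semicontinuous and $Su\ge h(u)$. By convexity, $H(D\phi(x),u(x))\le Su(x)$ if $\phi\in C^1$ touches $u$ at $x$ from either side. We call $u$ \emph{$\mu$-steep} if $H(D\phi,\phi)\ge\mu$ wherever $\phi\in C^2$ touches $u$ from above. We say that $u$ has a \emph{well} if $\min_{\bar V}u<\min_{\partial V}u$ for some open $V\Subset\Omega$, and a \emph{flat piece} if it is constant on a ball.

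\section{Proofs}

Replacing $u$ by $-u$ and $H$ by $H(-p,-z)$ exchanges sub- and supersolutions and reverses the sign of $H_z$. Lemmas \ref{cone}--\ref{level} hold for either sign, so each of them has a \emph{dual} version.

For $\mu>h(z)$, let $\gamma(\cdot;\mu,z)$ and $\sigma(\cdot;\mu,z)$ be the gauge and the support function of $\{p:H(p,z)\le\mu\}$. Let $\mu(z)>h(z)$ be smooth on $[b,M]$. The integrals $\int_b^z\gamma(\nu;\mu(\zeta),\zeta)\,d\zeta$ are the support functions of an increasing family of smooth, positively curved convex bodies. Their boundaries are parametrized by
$$\Gamma_\nu(z)=\int_b^z\gamma_\nu(\nu;\mu(\zeta),\zeta)\,d\zeta,\qquad|\nu|=1.$$
Define the \emph{cone} $\Co=\Co_{\mu,b}$ by $\Co(\Gamma_\nu(z))=z$, with $\Co=M$ outside the last body. It is smooth where $b<\Co<M$, and at $\Gamma_\nu(z)$ we have
\begin{equation}\label{cones}
D\Co=\nu/\gamma,\qquad H(D\Co,z)=\mu(z),\qquad\Gamma_\nu'=H_p/m,\qquad A[\Co]=\mu'(z)\,m.
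\end{equation}
The cone increases with $\mu$ and $b$, and $\Co(q)=b+\sigma(q;\mu(b),b)+o(|q|)$. In the statements below, $\mu$ is constant.

\begin{lemma}\label{cone}
(i) Let $V$ be bounded and open, $x_0\notin V$, $w\in C(\bar V)$ and $w<M$. Let $w$ be a subsolution, or $\mu_1$-steep with $\mu_1>\mu$. If $w\le\Co_{\mu,b}(\cdot-x_0)$ on $\partial V$, the same holds in $V$. In particular, uniformly bounded subsolutions are locally uniformly Lipschitz.

(ii) Let $w$ be Lipschitz near $x$ and $\mu=Sw(x)>h(w(x))$. If $w$ is a subsolution or is $\mu$-steep, then for all small $r$ there is $x_r\in\partial B_r(x)$ with
\begin{equation}\label{up}
w(x_r)\ge\Co_{\mu,w(x)}(x_r-x)
\end{equation}
and $Sw(x_r)\ge\mu$.
\end{lemma}

\begin{proof}
(i) Use the level $\mu+\eta(M-z)$ with $\eta>0$ small, and lower the height of the vertex from $M$ to $b$. A first contact with $w$ before height $b$ would be interior. This is impossible, because there the cone has $A<0$ and level less than $\mu_1$. Let $\eta\to0$. For the Lipschitz bound, take $\mu$ large and $V$ a punctured ball.

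(ii) Suppose that (\ref{up}) fails on all of $\partial B_r(x)$. Then, for some $\mu'<\mu$ and all $x'$ near $x$, we have $w\le\Co_{\mu',w(x')}(\cdot-x')$ on $\partial B_r(x)$, and hence in $B_r(x)$ by (i). So $H(Dw,w)\le\mu'$ a.e.\ near $x$, a contradiction.

If $w$ is $\mu$-steep, then $Sw\ge\mu$ everywhere, since $w$ can be touched from above on a dense set. If $w$ is a subsolution, let $b\ge w(x)$ be the least number with $w\le\Co:=\Co_{\mu,b}(\cdot-x)$ on $\partial B_r(x)$, and let $x_r$ be a point of equality. By (i), $w\le\Co$ in the ball. For small $r$, the vector $e=H_p(D\Co,\Co)(x_r)$ points out of the ball, by (\ref{cones}). If $Sw(x_r)<\mu$, convexity gives $e\cdot(Dw-D\Co)\le-c<0$ a.e.\ near $x_r$. Then $w>\Co$ at $x_r-te$ for small $t>0$, a contradiction.
\end{proof}

\begin{lemma}\label{test}
Let $\phi$ touch a locally Lipschitz function $w$ from above at $x$, and let $Sw(x)\le\mu$. Assume that $\mu=h(w(x))$, or that (\ref{up}) holds for points $x_r\ne x$ tending to $x$. Then $H(D\phi,\phi)=\mu$ and $A[\phi]\ge0$ at $x$. In particular, a $\mu$-steep function with $Sw\le\mu$ is a subsolution.
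\end{lemma}

\begin{proof}
Put $b=w(x)$ and $p=D\phi(x)$, so that $H(p,b)\le\mu$. If $\mu=h(b)$, then $p=0$ and we are done. Otherwise let $f_\nu(z)=\phi(x+\Gamma_\nu(z))-z$. Then $f_\nu(b)=0$ and $f_\nu'(b)=p\cdot\gamma_\nu-1\le0$, with equality only if $p=\nu/\gamma$. In that case (\ref{cones}) gives $f_\nu''(b)=A[\phi](x)/m^2$. By (\ref{up}), $f_{\nu_r}(z_r)\ge0$ for some $\nu_r$ and $z_r\downarrow b$. So a limit $\nu$ of the $\nu_r$ satisfies $f_\nu'(b)=0$ and $f_\nu''(b)\ge0$. For the last assertion, note that $Sw\equiv\mu$ and use Lemma \ref{cone}(ii).
\end{proof}

\begin{lemma}\label{level}
Let $V$ be bounded and open, and let $w,\chi\in C(\bar V)$ satisfy $w\le\chi$ on $\partial V$. Suppose that, in $V$, $w$ is a subsolution, $\chi$ is locally Lipschitz, $S\chi\le\mu$ and $h(w)\le\mu$. Then $Sw\le\mu$ on $V\cap\{w\ge\chi\}$.
\end{lemma}

\begin{proof}
Let $d=w-\chi$, $\lambda>\mu$ and $E=\{x\in V:d\ge0,\ Sw\ge\lambda\}$. Since $h\le\mu$ between the values of $w$ and $\chi$, there is $L$ with $\sigma(q;\lambda,\chi)\le(1+Ld)\,\sigma(q;\lambda,w)$ on $E$. For $x\in E$, take $x_r=x+q$ from Lemma \ref{cone}(ii). Then
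$$s:=w(x_r)-w(x)\ge\sigma(q;\lambda,w(x))+o(r),\qquad\chi(x_r)-\chi(x)\le\sigma(q;\lambda,\chi(x))-cr.$$
Hence $d(x_r)-d(x)\ge-Ld(x)s+cr+o(r)$. For small $r$, therefore, $x_r\in E$ and $de^{Lw}$ is larger at $x_r$ than at $x$. If $E\ne\emptyset$, the supremum of $de^{Lw}$ over $E$ is thus positive. It is attained, because $d\le0$ on $\partial V$, and this is a contradiction.
\end{proof}

From now on we use $H_z<0$.

\begin{lemma}\label{max}
(i) A subsolution is constant near each local maximum point.

(ii) Let $V$ be bounded and open and $w,\chi\in C(\bar V)$. If $w$ is $\lambda$-steep and $S\chi\le\lambda$ in $V$, and $w\le\chi$ on $\partial V$, then $w\le\chi$.
\end{lemma}

\begin{proof}
(i) Otherwise there are $b$ and a ball $B_r(x_1)\subset\{w<b\}$ whose boundary meets $\{w=b\}$, such that $w\le b$ on $\bar B_{2r}(x_1)$. For $K$ large and then $\eta$ small, the functions $\phi=\mathrm{const}-\eta e^{-K|x-x_1|^2}$ satisfy $A[\phi]<0$ in $r/2\le|x-x_1|\le2r$, for constants in a bounded set. But $w-\phi$ has an interior maximum in this annulus.

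(ii) By convexity, mollifications $\chi_j$ of $\chi$ satisfy $H(D\chi_j,\chi)\le\lambda+o(1)$ locally uniformly. If $\max(w-\chi)>0$, then at a maximum point of $w-\chi_j$ we get $\lambda\le H(D\chi_j,w)\le\lambda-c+o(1)$, with $c>0$ independent of $j$.
\end{proof}

Let $u\in C(\bar\Omega)$ be locally Lipschitz, with $Su\le\lambda$ in an open set $O\subset\Omega$. Consider the class
$$\mathcal F(u,O,\lambda)=\{\chi\in C(\bar\Omega):\ \chi\le u,\ \ \chi=u\text{ outside }O,\ \ S\chi\le\lambda\text{ in }O\}.$$
Its members have uniformly bounded gradients in $O$. The class is compact, by convexity of $H$, and closed under maxima and minima. So it has a least element. That element is $\lambda$-steep in $O$, since otherwise we could lower it using the test function. By Lemma \ref{test} it is a subsolution in $O$.

If $u$ is a subsolution, put $O_\lambda=\{Su<\lambda\}$ and let $u_\lambda$ be the least element of $\mathcal F(u,O_\lambda,\lambda)$.

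\begin{lemma}\label{patch}
The function $u_\lambda$ is a $\lambda$-steep subsolution in $\Omega$, and $Su_\lambda\le\max(\lambda,Su)$. The map $\lambda\mapsto u_\lambda\in C(\bar\Omega)$ is nonincreasing and locally Lipschitz, and $u_\lambda=u$ for $\lambda\le\min h(u)$.
\end{lemma}

\begin{proof}
The difference $u_\lambda-u$ is Lipschitz and vanishes outside $O_\lambda$, which gives the bound on $Su_\lambda$. Let $x\in\Omega\setminus O_\lambda$ and $\mu=Su(x)\ge\lambda$. If $\mu>h(u(x))$, the points $x_r$ given by Lemma \ref{cone}(ii) for $u$ lie outside $O_\lambda$, where $u_\lambda=u$. So Lemma \ref{test} applies to $u_\lambda$ at $x$. This proves the first sentence.

If $\lambda<\lambda'$, then $u_\lambda\in\mathcal F(u,O_{\lambda'},\lambda')$, so $u_{\lambda'}\le u_\lambda$. If $\lambda'-\lambda$ is small, then $\chi=u_{\lambda'}+C(\lambda'-\lambda)$ has $S\chi\le\lambda$ in $O_{\lambda'}$, with $C$ locally uniform in $\lambda$. So $u_\lambda\le\chi$ by Lemma \ref{max}(ii). Finally, $O_\lambda=\emptyset$ for $\lambda\le\min h(u)$.
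\end{proof}

The next lemma does not require (N).

\begin{lemma}\label{exist}
(i) The absolute minimizers are exactly the solutions without wells.

(ii) There are absolute minimizers $\underline u\le\bar u$ with boundary value $g$ and the following properties. Every subsolution $w\in C(\bar\Omega)$ with $w\le g$ on $\partial\Omega$ satisfies $w\le\bar u$. Every supersolution $v\in C(\bar\Omega)$ without wells, with $v\ge g$ on $\partial\Omega$, satisfies $v\ge\underline u$.
\end{lemma}

\begin{proof}
(i) An absolute minimizer $u$ is a solution by \cite{C}. If $V$ is a well and $b=\min_{\partial V}u$, the constant $b$ is a better competitor on $V\cap\{u<b\}$. Conversely, let $u$ be a solution without wells, $\chi$ a competitor on $V$, and $\mu=\esssup_VH(D\chi,\chi)$. Then $h(u)\le\mu$ on $\partial V$, and so in $V$, as there are no wells. Lemma \ref{level} and its dual give $Su\le\mu$ in $V$.

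(ii) Take $\Lambda\ge\sup Sg$. The least element $\underline g$ of $\mathcal F(g,\Omega,\Lambda)$ is a subsolution with boundary value $g$. For $w$ and $v$ as in the statement, $w\le\max g$ by Lemma \ref{max}(i), and $v\ge\min g$. Lemma \ref{level} on $\{w>g\}$ and its dual on $\{v<g\}$ then give
$$w\le g+C\dist(\cdot,\partial\Omega),\qquad v\ge g-C\dist(\cdot,\partial\Omega).$$
Let $\bar u$ be the supremum of all such $w$ with $w\ge\underline g$. It is continuous by Lemma \ref{cone}(i) and has boundary value $g$. It is a solution by Perron's argument \cite[Section 4]{CIL}, which needs no monotonicity in $u$. It has no wells, since filling a well with a constant would give a larger subsolution.

Let $\underline u$ be the infimum of all such $v$ with $v\le\bar u$. Absence of wells is preserved by minima and by locally uniform limits. It is also preserved by Perron's local modification $\min(\underline u,\phi-\eta)$, because $A[\phi]<0$ forces $D\phi\ne0$. So $\underline u$ is a solution without wells. Now apply (i).
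\end{proof}

We turn to (N). Define $Z(p,a)$ by $H(p,Z)=h(a)$. Its domain is open and star-shaped in $p$, and $Z(0,a)=a$, $Z_p(0,a)=0$, $Z_a=h'(a)/H_z>0$. Hence
\begin{equation}\label{Q}
Q(p,a)=-a+\int_0^1\frac{Z(sp,a)-a}{s^2}\,ds,\qquad\psi=-Q_a=1-\int_0^1\frac{Z_a(sp,a)-1}{s^2}\,ds
\end{equation}
are smooth. They have zero $p$-gradient at $p=0$, and
\begin{equation}\label{Q2}
p\cdot Q_p-Q=Z,\qquad p\cdot\psi_p-\psi=-Z_a.
\end{equation}
We also regard $\psi$ as a function of $(p,z)$, through $a=h^{-1}(H(p,z))$. Introduce the characteristic vector field $X$, which satisfies $XH=0$, and the operator $J$:
$$X=m\,\partial_z-H_z\,p\cdot\partial_p,\qquad JG=XG+H_zG.$$

\begin{lemma}\label{psi}
(i) If (N) holds, then $\psi>0$. If (N) fails, then $\psi<0$ somewhere.

(ii) $XJ\psi=0$ and $J|p|=0$. On any compact set, $XJe^{Lz}\ge c|p|^2$ with $c>0$ if $L$ is large.
\end{lemma}

\begin{proof}
(i) Let $q(r)=Q(r\nu,a)$ and $Z(\rho\nu,a)=b$. By (\ref{Q2}), $rq''=\partial_rZ$, so
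$$T_\nu(a,b)=q'(\rho)=\frac{b+q(\rho)}{\rho}.$$
The last expression is stationary in $\rho$, so $\partial_aT_\nu=-\psi(\rho\nu,a)/\rho$. Thus (N) means $\psi\ge0$. Since $\partial_r(\psi(r\nu,a)/r)=-Z_a/r^2<0$, this forces $\psi>0$.

(ii) In the coordinates $(p,a)$ we have $X=-H_z\,p\cdot\partial_p$. So $J|p|=0$, and $J\psi=H_zZ_a=h'(a)$ is annihilated by $X$. Finally,
$$e^{-Lz}XJe^{Lz}=L^2m^2+L\,(m\,p\cdot H_{pz}-H_z\,p\cdot H_{pp}p)+XH_z,$$
which is at least $(cL^2-CL)|p|^4+(cL-C)|p|^2$.
\end{proof}

Here is the key lemma.

\begin{lemma}\label{key}
Assume (N). For each $\lambda_0\in\R$ and each compact interval $I$ there is $\delta>0$ with the following property. Let $O\ne\emptyset$ be bounded and open, and let $w,v\in C(\bar O;I)$ agree on $\partial O$. Suppose that, in $O$, $w$ is a $(\lambda_0-\delta)$-steep subsolution, $v$ is a supersolution, and
$$0<w-v\le\delta,\qquad Sw\le\lambda_0+\delta,\qquad Sv\le\lambda_0+\delta.$$
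Then $w$ has a flat piece and $v$ has a well in $O$.
\end{lemma}

\begin{proof}
\emph{Step I: the generator.} Let $\Sigma=\{(p,z):z\in I,\ H=\lambda_0\}$. If $\Sigma=\emptyset$, the hypotheses cannot hold for small $\delta$. Near $\Sigma$, put $\psi_0=\psi$ if $\lambda_0\in h(\R)$. Otherwise $p\ne0$ on $\Sigma$, and we put $\psi_0=|p|$. By Lemma \ref{psi}, for suitable $L,\eta>0$ the function $\psi_1=\psi_0-\eta e^{Lz}$ satisfies $\psi_1>0$ and $XJ\psi_1\le-c|p|^2$ near $\Sigma$. Extend $\psi_1$ smoothly to $\R^{n+1}$.

Choose $R$ so that $z\in I$ and $H(p,z)\le\lambda_0+1$ imply $|p|\le R-1$. Put
$$G=\psi_1-K(H-\lambda_0),\qquad j=(JG)_p+KH_zH_p=(J\psi_1)_p-K(H-\lambda_0)H_{pz}.$$
For large $K$ we have $-G_{pp}\ge cK$ on $\bar B_R\times I$. Moreover $|(J\psi_1)_p|\le C|p|$, $|XH_z|\le C|p|^2$ and $XJG=XJ\psi_1-K(H-\lambda_0)XH_z$. Taking $K$ large and then $\delta_1$ small, we find $c_0,c_1>0$ such that, for $z\in I$,
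\begin{align}
G&\ge c_0&&\text{if }H\le\lambda_0+\delta_1,\label{pos}\\
XJG+j\cdot(-G_{pp})^{-1}j&\le-c_1|p|^2&&\text{if }|H-\lambda_0|\le\delta_1.\label{neg}
\end{align}
We also have $G_p(0,z)=0$ if $|h(z)-\lambda_0|\le\delta_1$. We now take $\delta$ small in terms of these constants.

\medskip
\emph{Step II: doubling the variables.} For $0\le\ep\le2\delta/c_0$ and $\xi\in\R^n$, set
$$\Theta(q,z)=z+\max_{|p|\le R}\{p\cdot q+\ep G(p,z)\},\qquad\Psi_\xi(x,y)=w(x)-\Theta(x-y-\xi,v(y)).$$
Note that $\Theta$ increases in $z$ at rate at least $\frac12$. Let $\mathcal M(\xi)$ be the maximum of $\Psi_\xi$ over the closure $\mathcal K$ of the set $\{(x,y):[x,y]\subset O\}$.

Let $(x,y)\in\mathcal K$ and $x'\in[x,y]$. Following $v$ from $y$ to $x'$ and $w$ from $x'$ to $x$, we get
$$w(x)-v(y)\le(w-v)(x')+p\cdot(x-y)$$
for some $p$ with $H(p,\max_{[x,y]}w)\le\lambda_0+\delta$. In particular $\Psi_0\le C\delta-|x-y|$. So if $\Psi_0(x,y)\ge0$, then $|x-y|\le C\delta$ and $H(p,v(y))\le\lambda_0+\delta_1$. In that case (\ref{pos}) gives
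$$\Psi_0(x,y)\le\min_{[x,y]}(w-v)-c_0\ep.$$
Thus $\mathcal M(0)<0$ for $\ep=2\delta/c_0$, while $\mathcal M(0)>0$ for $\ep=0$. Fix $\ep>0$ with $\mathcal M(0)=0$. By the last inequality, every maximum pair has $[x,y]\subset O$. For all small $\xi$ this remains true, and $|\mathcal M(\xi)|\le\ep^2$.

\medskip
\emph{Step III: the gradient vanishes at a maximum pair.} Let $(x_0,y_0)$ maximize $\Psi_\xi$, with $\xi$ small. Put $q=x_0-y_0-\xi$, $z=v(y_0)$ and $z'=w(x_0)$. Let $P$ be the maximizer in $\Theta(q,z)$. We claim that $P=0$.

The function $\Theta(\cdot,z)$ is $C^1$, with gradient $P$ at $q$, and it yields a function touching $w$ from above at $x_0$. So $H(P,z')\le\lambda_0+\delta$ and $|P|<R$. Hence $\Theta$ is smooth near $(q,z)$, and steepness gives $H(P,z')\ge\lambda_0-\delta$. Evaluating $G$ and its derivatives at $(P,z)$, we have
\begin{equation}\label{zp}
q=-\ep G_p,\qquad z'=z+\ep(G-P\cdot G_p)+O(\ep^2).
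\end{equation}
In particular $|H(P,z)-\lambda_0|\le\delta_1$.

Put $k=\Theta_z(q,z)=1+\ep G_z$ and $p=P/k$. Let
$$l(y)=z+p\cdot(y-y_0),\quad d=v-l,\quad\tilde\Theta(x,y)=\Theta(x-y-\xi,l(y)),$$
and let $\varrho=|(x-x_0,y-y_0)|$. Since $\tilde\Theta_y(x_0,y_0)=0$, maximality gives $d(y)\ge-C\varrho^2$ and
$$w(x)-\mathcal M\le\tilde\Theta(x,y_0)\le\tilde\Theta(x,y)+C\varrho^2$$
near $(x_0,y_0)$. It follows that
\begin{equation}\label{lin}
w(x)-\mathcal M\le\tilde\Theta(x,y)+kd(y)+C'\varrho^3.
\end{equation}
Indeed, this is clear if $kd\ge C\varrho^2$. Otherwise $|d|=O(\varrho^2)$, and we expand $\Theta(x-y-\xi,l+d)$ in $d$. (The constants in this paragraph may depend on $\ep$.)

By (\ref{lin}), $w(x)-kv(y)-\varphi$ has a local maximum at $(x_0,y_0)$, where $\varphi=\tilde\Theta-kl+C'\varrho^3$. For each $\eta>0$, the theorem on sums \cite[Theorem 3.2]{CIL} gives $(P,M_1)\in\bar J^{2,+}w(x_0)$ and $(p,M_2)\in\bar J^{2,-}v(y_0)$ with
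$$\operatorname{diag}(M_1,-kM_2)\le D^2\varphi+\eta(D^2\varphi)^2.$$
Let $N=-H_zm$, $b'=H_p(P,z')$ and $b=H_p(p,z)$. The equation gives $b'\cdot M_1b'\ge N(P,z')$ and $b\cdot M_2b\le N(p,z)$. Test the matrix inequality on $(\kappa b',b)$, where $\kappa=1+\ep s$ and $s=\partial_z\psi_1(P,z)=G_z+KH_z$. Letting $\eta\to0$ and computing $D^2\Theta$, we obtain
$$0\le E:=kN(p,z)-\kappa^2N(P,z')+\ep G_{zz}m(p,z)^2+\ep^{-1}\omega\cdot(-G_{pp})^{-1}\omega,$$
where $\omega=\kappa b'-b+\ep\,m(p,z)G_{pz}$.

We expand at $(P,z)$, using (\ref{zp}) and the vector field $Y=G_z\,p\cdot\partial_p+(G-p\cdot G_p)\partial_z$. Since $H_p$ vanishes to first order at $p=0$, and $m,N$ to second order,
$$\frac E\ep=(G_z-2s)N-YN+G_{zz}m^2+\omega_1\cdot(-G_{pp})^{-1}\omega_1+O(\ep|P|^2),$$
with $\omega_1=sH_p+YH_p+mG_{pz}$. Here the error is uniform. Differentiating the identity $JG=YH$ gives
\begin{align*}
(JG)_p&=YH_p+mG_{pz}+G_zH_p-H_zG_{pp}P,\\
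(JG)_z&=YH_z+mG_{zz}+(G_z-P\cdot G_{pz})H_z.
\end{align*}
Hence $\omega_1=j+H_zG_{pp}P$, and
\begin{align*}
\omega_1\cdot(-G_{pp})^{-1}\omega_1&=j\cdot(-G_{pp})^{-1}j-2H_zP\cdot(JG)_p\\
&\qquad+2(s-G_z)N-H_z^2P\cdot G_{pp}P,\\
-YN+G_{zz}m^2&=m(JG)_z+H_zP\cdot(JG)_p+G_zN+H_z^2P\cdot G_{pp}P.
\end{align*}
Adding these and using (\ref{neg}),
$$0\le E/\ep=XJG+j\cdot(-G_{pp})^{-1}j+O(\ep|P|^2)\le(C\ep-c_1)|P|^2.$$
So $P=0$, and then $q=0$ by (\ref{zp}).

\medskip
\emph{Step IV: translations.} By Step III, for small $\xi$ and $\xi'\to\xi$,
$$\mathcal M(\xi')\ge\Psi_{\xi'}(x_0,y_0)=\mathcal M(\xi)-O(|\xi'-\xi|^2).$$
So the Lipschitz function $\mathcal M$ has zero gradient a.e., and $\mathcal M\equiv0$ near $0$. Every maximum pair for $\xi=0$ has the form $(x_0,x_0)$, and for small $\xi$
$$w(x_0+\xi)\le\Theta(0,v(x_0))=w(x_0).$$
By Lemma \ref{max}(i), $w$ is constant near $x_0$. So $w$ has a flat piece.

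Fix such an $x_0$. Let $\mathcal Z$ be the set of $x$ such that $(x,x)$ is a maximum pair and $v(x)=v(x_0)$. It is a compact subset of $O$, and $w\equiv w(x_0)$ near it. There $\Theta(0,v(x))\ge w(x)=\Theta(0,v(x_0))$. So $v\ge v(x_0)$ near $\mathcal Z$, with equality only on $\mathcal Z$, and $v$ has a well.
\end{proof}

\begin{theorem}\label{comp}
Assume (N). Let $u,v\in C(\bar\Omega)$ be a subsolution and a supersolution, with $u\le g\le v$ on $\partial\Omega$. If $v$ has no wells, or if $u$ has no flat pieces, then $u\le v$.
\end{theorem}

\begin{proof}
\emph{Step I: if $u\le v$ fails, then $v$ has a well and some $u_\lambda$ has a flat piece.} Take $\Lambda\ge\max(\sup Sg,\max h(v))$. The dual of Lemma \ref{level} gives $S\min(v,g)\le\Lambda$. So $u_\Lambda\le v$ by Lemma \ref{max}(ii). By Lemma \ref{patch}, $\lambda_0=\inf\{\lambda:u_\lambda\le v\}$ is finite, and $u_{\lambda_0}\le v$.

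Let $\lambda<\lambda_0$ be close to $\lambda_0$, and put $O=\{u_\lambda>v\}\ne\emptyset$. Then $O\subset O_{\lambda_0}$, so in $O$ we have
$$Su_\lambda\le\lambda_0,\qquad h(v)\le h(u_{\lambda_0})\le\lambda_0,\qquad u_\lambda-v\le C(\lambda_0-\lambda).$$
The dual of Lemma \ref{level} gives $Sv\le\lambda_0$ in $O$. Now apply Lemma \ref{key} to $u_\lambda$ and $v$.

\medskip
\emph{Step II: if $u$ has no flat pieces, neither has any $u_\lambda$.} Otherwise, let $\lambda_0$ be the infimum of the $\lambda$ for which $u_\lambda$ has one. It is finite. Choose $\lambda<\lambda_0\le\lambda'$ close to $\lambda_0$ such that $u_{\lambda'}$ is constant on a ball. This ball contains a point $x_0\in O_{\lambda'}$. By steepness,
$$h(u_{\lambda'}(x_0))\ge\lambda'>Su_\lambda(x_0)\ge h(u_\lambda(x_0)).$$
Let $v'$ be the greatest $\chi\in\mathcal F(u,O_{\lambda'},\lambda')$ with $\chi(x_0)=u_{\lambda'}(x_0)$, and put $O=\{u_\lambda>v'\}$. Then $x_0\in O\subset O_{\lambda'}$, and $v'<u$ in $O$.

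If $\phi$ touches $v'$ from below at a point of $O$, then $H(D\phi,\phi)\ge\lambda'$ there. Away from $x_0$ this follows from maximality, and at $x_0$ from $h(v'(x_0))\ge\lambda'$. By the dual of Lemma \ref{test}, $v'$ is a supersolution in $O$. Moreover $u_\lambda-v'\le C(\lambda'-\lambda)$, and $Su_\lambda,Sv'\le\lambda'$ in $O$. By Lemma \ref{key}, $u_\lambda$ has a flat piece. This contradicts $\lambda<\lambda_0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
(i) By Lemma \ref{exist}, $\bar u$ is an absolute minimizer and is the maximal solution. Any absolute minimizer $v$ with boundary value $g$ is a solution without wells. So $\bar u\le v$ by Theorem \ref{comp}, and $v=\bar u$.

(ii) A solution of (\ref{G}) solves (\ref{A}). It has no flat pieces, since a constant test function gives the value $h'<0$ in (\ref{G}). By Theorem \ref{comp} it lies below every solution of (\ref{A}) with the same boundary value. In particular it is unique.

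For existence, choose $a$ with $T_\nu(a,\min g)>\operatorname{diam}\Omega$. A translate $U(\nu\cdot x-t_1)$ of the corresponding profile is a classical solution on $\bar\Omega$, with nonzero gradient and values in $(a,\min g]$. Construct $\underline g$ as in Lemma \ref{exist}, with $\Lambda>h(a)$. Since $\underline g$ is $\Lambda$-steep, every function touching $\max(\underline g,U)$ from above has nonzero gradient. So $\max(\underline g,U)$ is a subsolution of (\ref{G}) with boundary value $g$. The subsolutions of (\ref{G}) between it and $\bar u$ are locally uniformly Lipschitz, and their supremum solves (\ref{G}) by Perron's argument. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.}
We construct $\Omega$, a subsolution $u$, and a Lipschitz supersolution $v$ without wells, such that $u\le v$ on $\partial\Omega$ and $u>v$ somewhere. With $g=v$, Lemma \ref{exist} then gives $\underline u\le v$ and $u\le\bar u$, so that $\underline u\ne\bar u$.

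\medskip
\emph{Step I: the valley.} First, $Q_{pp}>0$. This holds at $p=0$. If it failed, there would be a first point $r\nu$ on some ray with a null vector $\zeta\ne0$. Since $Q_{pp}p=Z_p$, we would have $Z_p\cdot\zeta=0$ there. Then
$$\partial_r(r\,\zeta\cdot Q_{pp}\zeta)=\zeta\cdot Z_{pp}\zeta=-\zeta\cdot H_{pp}\zeta/H_z>0,$$
which is impossible at a first zero.

By Lemma \ref{psi} and a rotation, $\psi(re_n,a)<0$ for some $a$ and $r>0$. Let $U(\cdot\,;\alpha)$ be the Legendre transform of $r\mapsto Q(re_n,\alpha)$. It is smooth and even, and
$$H(U_te_n,U)=h(\alpha),\qquad U(0;\alpha)=\alpha,\qquad U_{tt}>0,\qquad U_\alpha=\psi(U_te_n,\alpha).$$
So $U_\alpha(t_0;a)<0$ for some $t_0>0$. Write $U(t)=U(t;a)$ and $Q=Q(\cdot,a)$.

Define $\beta$ by $Q_p(U'(t)e_n)=(\beta(t),t)$. For $x=(x',t)$, put $y=x'-\beta(t)\in\R^{n-1}$. The vector $b_0(t)=H_p(U'e_n,U)$ is parallel to $(\beta',1)$, because $Q_{pp}p=Z_p$. So $y$ is constant along $b_0$.

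Let $M=U(t_0)+1$ and
$$W(x)=\max\{p\cdot x-Q(p):H(p,M)\le h(a)\}.$$
This function is Lipschitz. Where $W<M$ the maximizer is interior, so $W$ is smooth there, and $H(DW,W)=h(a)$ by (\ref{Q2}). Its only critical point there is $0$, and $W(0)=a$. Testing with $p=(c(y-\xi),U'(t))$, $c$ small, gives for $|t|\le t_0$ and bounded $y,\xi$
\begin{equation}\label{W}
W(x-(\xi,0))\ge U(t)+c'|y-\xi|^2,\qquad c'>0.
\end{equation}

\emph{Step II: the domain and the supersolution.} Write $y=(r\cos s,r\sin s,y'')$, which is possible because $n\ge3$. For $s_0$ large, let
\begin{align*}
D&=\{y:\ s>s_0,\ (r-1-1/s)^2+|y''|^2<s^{-6}\},\\
\Gamma&=\{y:\ s\ge s_0+1,\ r=1+1/s,\ y''=0\}.
\end{align*}
Successive turns are at distance about $2\pi s^{-2}$. So $s$ is a smooth function on $D$ with bounded first and second derivatives. It extends continuously to $\bar D$, with $s=\infty$ on the limit circle, and $\dist(y,\Gamma)\ge cs^{-3}$ on $\partial D$. Put
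$$\Omega=\{x:y\in D,\ |t|<t_0\},\qquad v(x)=\min\Big(M,\ \inf_{\xi\in\Gamma}W(x-(\xi,0))\Big).$$
Then $v$ is a Lipschitz supersolution. Its local minima in $\Omega$ with value below $M$ lie on $\Gamma\times\{0\}$, where $v=a$. This curve leaves every compact subset of $\Omega$, so $v$ has no wells.

\medskip
\emph{Step III: a family of profiles.} Fix $\kappa>0$ with $U_\alpha(t_0;a)+\kappa U'(t_0)<0$. For $\tau$ in an interval $(0,t_1]$, with $t_1$ slightly larger than $t_0$, put
$$\omega(\tau)=-\log\tau+Ke^{LU(\tau)}.$$
Along the profile $U$ we have $X=H_{p_n}\partial_\tau$, where $H_{p_n}$ is smooth and comparable to $\tau$. So, by Lemma \ref{psi}(ii), the second term contributes at least $cK\tau$ to $(H_{p_n}\omega'+H_z\omega)'$. The first term contributes $-H_z/\tau+O(1+|\log\tau|)$. For large $L$ and $K$, therefore,
\begin{equation}\label{om}
(H_{p_n}\omega'+H_z\omega)'\ge c/\tau.
\end{equation}
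This persists when the coefficients are evaluated along $U(\cdot\,;\alpha)$ with $\alpha$ near $a$, since the change is $O(|\alpha-a|/\tau)$.

For $0\le t\le t_0$ and small $\ep>0$, put $\tau=t+\kappa\ep$ and
$$\Phi(t,\ep)=U(\tau;a+\ep)+\eta\ep^2\omega(\tau),\qquad\ell(t,\ep)=H(\Phi_te_n,\Phi).$$
By Taylor's formula, $\ell=h(a+\ep)+\eta\ep^2(H_{p_n}\omega'+H_z\omega)$ up to a remainder whose $t$-derivative is $O(\eta^2\ep^4/\tau^3)$. Since $\tau\ge\kappa\ep$, we can use (\ref{om}) to fix $\eta>0$ so small that, for small $\ep$,
$$\ell_t\ge c\,\ep^2/\tau,\qquad\Phi_t\ge c\tau.$$
Direct differentiation gives
\begin{gather*}
|\Phi-U(t)|+|\Phi_t-U'(t)|\le C\ep,\qquad|\Phi_{tt}-U''(t)|\le C\ep/\tau,\\
|\Phi_\ep|+|\Phi_{t\ep}|+\ep|\Phi_{\ep\ep}|+|\ell_\ep|\le C.
\end{gather*}
Also $\Phi(0,\ep)>a$, and $\Phi(t_0,\ep)<U(t_0)$ by the choice of $\kappa$. We set $\Phi(t,0)=U(t)$.

\medskip
\emph{Step IV: the subsolution.} Let $\ep(x)=\ep_0e^{-\theta s(y)}$ with $0<\theta\le1$, and put $u(x)=\Phi(|t|,\ep(x))$. Then
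$$|D\ep|+|D^2\ep|\le C\theta\ep,\qquad b_0\cdot D\ep=0.$$
For $t>0$ we therefore have $H(Du,u)=\ell(t,\ep)+\Phi_\ep\,D\ep\cdot B$, where
$$B=\int_0^1\big[H_p(\Phi_te_n+\varsigma\Phi_\ep D\ep,\Phi)-b_0(t)\big]\,d\varsigma.$$
By Step III, $|B|\le C\ep$ and $|DB|\le C\ep/\tau$. The vector $b=H_p(Du,u)$ satisfies $|b-b_0|\le C\ep$ and $|b|\le C\tau$, and $b_n\ge c\tau$ for small $\theta$. Hence
$$A[u]=b_n\ell_t+\ell_\ep\,(b-b_0)\cdot D\ep+b\cdot D(\Phi_\ep\,D\ep\cdot B)\ge c\ep^2-C\theta\ep^2.$$
The constants do not depend on $\theta$ or $\ep_0$. Fix $\theta$ so small that the right side is positive.

Since $H$ is even, the reflection $x\mapsto-x$ gives the same estimate for $t<0$. On $t=0$, the derivative $u_t$ jumps upward by $2\Phi_t>0$, so no smooth function touches $u$ from above there. Thus $u$ is a subsolution in $\Omega$.

Finally, choose $\ep_0$ so small that $u\le M$ and $C\ep\le c'\dist(y,\Gamma)^2$ for $y\in\partial D$. This is possible because $e^{-\theta s}=O(s^{-6})$. By (\ref{W}) and Step III, $u\le v$ on $\partial\Omega$. On $\Gamma\times\{0\}$ we have $u>a=v$. \qed

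\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Here $Z_a=F'(a)/F'(Z)$ and $Z\ge a$. If $F$ is convex, then $Z_a\le1$, so $\psi\ge1$ and (N) holds. Moreover $\rho\le C(1+z-a)$ for $a<z\le b$, with $C$ independent of $a$. So $T_\nu(a,b)\to\infty$ as $a\to-\infty$.

If $F$ is concave and not affine, choose $a$ with $F'(a)>\inf F'$. Then $Z_a\ge1$ and $Z_a\not\equiv1$ along each ray, and
$$\frac{\psi(r\nu,a)}r=\frac1r-\int_0^r\frac{Z_a(t\nu,a)-1}{t^2}\,dt.$$
If $r$ ranges over $(0,\infty)$, this becomes negative. If $r$ ranges over a bounded interval, then $Z\to\infty$ at its end. The integral then diverges, since $Z_a\,dt=F'(a)\,dZ/(\nu\cdot DH_0)$. So (N) fails, and Theorem \ref{t2} applies. \qed

\section{Other solutions of equation (\ref{A})}

For $H=\frac12|p|^2-z$, parts (i) and (ii) of the next theorem are \cite[Theorem 3.1]{Y}. Part (iii) gives a positive answer to Question Q1 of that paper.

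\begin{theorem}
Assume (H) and (N), and suppose that (\ref{G}) has a solution $u_*$ with boundary value $g$. Let $u$ solve (\ref{A}) with the same boundary value.

(i) $u=\bar u$ if and only if $u$ has no wells.

(ii) $u=u_*$ if and only if $u$ has no flat pieces.

(iii) If $u_*\ne\bar u$, then (\ref{A}) has a continuum of solutions with boundary value $g$.
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{exist} and Theorems \ref{t1} and \ref{comp}.

For (iii), note that $u_*$ has a well $V$. Let $\min_{\bar V}u_*<b<\min_{\partial V}u_*$. The function $\chi$ equal to $\max(u_*,b)$ in $V$ and to $u_*$ elsewhere is a subsolution, so $\chi\le\bar u$. By Perron's argument, the infimum $u^b$ of all supersolutions between $\chi$ and $\bar u$ is a solution. It suffices to show that $\min_{\bar V}u^b=b$.

Otherwise $u^b>b$ on $\bar V$, and so $u^b>\chi$ wherever $u^b>u_*$. Suppose that $u^b$ is constant on a ball. Since $u_*$ has no flat pieces, the ball contains a point $x_1$ with $u^b(x_1)>\chi(x_1)$. For small $\kappa>0$ and much smaller $\eta>0$, the function
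$$\phi=u^b(x_1)-\eta+\kappa|x-x_1|^2$$
satisfies $A[\phi]=2\kappa|H_p|^2+H_zm\le0$ near $x_1$. Replacing $u^b$ by $\min(u^b,\phi)$ near $x_1$ contradicts its minimality. So $u^b$ has no flat pieces, and $u^b=u_*$ by (ii). This contradicts $u^b\ge\chi$.
\end{proof}

\begin{remark}
Theorem \ref{t2} uses evenness, three dimensions and a domain with irregular boundary. We have not settled the following questions.

\smallskip\noindent
Q1. When $n=2$, is the absolute minimizer unique under (H) alone?

\smallskip\noindent
Q2. When (N) fails, can uniqueness fail in a smooth domain?

\smallskip\noindent
Q3. What is the exact criterion when $H$ is not even in $p$?
\end{remark}

\end{document}
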